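# Endotrivial modules for all quasireductive Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with explicit generators, the group of endotrivial modules of every quasireductive Lie superalgebra and every connected quasireductive supergroup in characteristic zero. The group is generated by the one-dimensional modules and the first syzygy of the trivial module, except when the core of the superalgebra is basic of defect one, $\mathfrak{pq}(2)$ or $\mathfrak{psq}(3)$. In those cases there is exactly one more generator. This extends Talian's theorem for $\mathfrak{gl}(m|n)$ and corrects it for $\mathfrak{gl}(m|1)$, $m\ge2$.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $0$. A finite-dimensional Lie superalgebra $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ is *quasireductive* ("classical" in [BKN]) if $\mathfrak g_0$ is reductive and acts semisimply on $\mathfrak g_1$. Modules are finite-dimensional supermodules, semisimple over $\mathfrak g_0$, and morphisms are even.

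A module $M$ is *endotrivial* if $M\otimes M^*\cong k\oplus(\text{projective})$. The stable isomorphism classes of such modules form a group $T(\mathfrak g)$ under $\otimes$. Its obvious elements are the odd trivial module $\Pi$, the kernel $\Omega$ of the projective cover $P\to k$, and the even one-dimensional modules. The last form the group $X(\mathfrak g)=(\mathfrak g_0/[\mathfrak g,\mathfrak g]_0)^*$.

### Previous results

Talian [T1] proved that $\Pi$ and $\Omega$ generate $T(\mathfrak g)$ for the detecting subalgebras $\mathfrak q(1)^r$ and $\mathfrak{sl}(1|1)^r$. The main theorem of [T2] asserts that $T(\mathfrak{gl}(m|n))\cong k\times\mathbb Z/2\times\mathbb Z$, generated by the obvious elements.

Two later works are closely related. Heidersdorf [H] computed the semisimplification of $\operatorname{Rep}GL(m|1)$ and stated the analogue for $OSp(2|2n)$. Entova-Aizenbud, Serganova and Sherman [ESS] proved a Green correspondence for modules of nonzero superdimension, and a stable equivalence in defect one.

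I know of no computation of $T(\mathfrak g)$ for the orthosymplectic superalgebras of defect at least two, for the queer or periplectic series, or for general $\mathfrak g$.

### The result

Put
$$\mathfrak c=(\mathfrak g_1+[\mathfrak g_1,\mathfrak g_1])\big/\{z\in[\mathfrak g_1,\mathfrak g_1]:[z,\mathfrak g_1]=0\}.$$
The *core* $\mathfrak c^\flat$ of $\mathfrak g$ is obtained from $\mathfrak c$ by deleting all direct factors $\mathfrak{osp}(1|2n)$. When $k$ is not projective, let $Y=\operatorname{rad}P/\operatorname{soc}P$.

**Theorem A.** *Let $\mathfrak g$ be any quasireductive Lie superalgebra. If $\mathfrak c^\flat=0$, then $T(\mathfrak g)=0$. If $\mathfrak c^\flat=k^{0|1}$, then $T(\mathfrak g)=X(\mathfrak g)\times\langle\Pi\rangle$. In every other case*
$$T(\mathfrak g)=X(\mathfrak g)\times\langle\Pi\rangle\times\langle\Omega\rangle\times\langle W\rangle ,$$
*where $\Pi$ has order $2$ and $\Omega$ has infinite order. The last factor occurs only in the following cases.*

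| Case | Core $\mathfrak c^\flat$ | $W$ | $\langle W\rangle$ |
|---|---|---|---|
| I | $\mathfrak{sl}(m\vert1)$ with $m\ge2$; $\mathfrak{osp}(2\vert2n)$ | a nonprojective indecomposable summand of $Y$ | $\mathbb Z$ |
| II | $\mathfrak{osp}(m\vert2)$ with $m\ge3$; $\mathfrak{osp}(3\vert2n)$; $D(2,1;a)$; $G(3)$; $F(4)$ | the indecomposable endotrivial summand of $Y\otimes Y^*$ other than $k$ | $\mathbb Z/2$ |
| III | $\mathfrak{pq}(2)\cong\mathfrak{spe}(2)$ | $\mathfrak{pq}(2)$, with the adjoint action | $\mathbb Z$ |
| IV | $\mathfrak{psq}(3)$ | $\mathfrak{sq}(3)$, with the adjoint action | $\mathbb Z$ |

*The same holds for every connected quasireductive supergroup $G$, with its character group $X(G)$ in place of $X(\mathfrak g)$.*

For example:

- $T(\mathfrak{osp}(m|2n))\cong\mathbb Z/2\times\mathbb Z$ for $m\ge4$ and $n\ge2$.
- $T(\mathfrak q(n))$ is $\mathbb Z/2\times\mathbb Z^2$ for $n=2$ and $\mathbb Z/2\times\mathbb Z$ for $n\ge3$.
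- $T(\mathfrak{pe}(n))\cong k\times T(\mathfrak q(n))$ for all $n$.
- For $m\ge n\ge1$, the group $T(\mathfrak{gl}(m|n))$ is $k\times\mathbb Z/2\times\mathbb Z^2$ if $m>n=1$, and $k\times\mathbb Z/2\times\mathbb Z$ otherwise.

So the statement in [T2] fails for $m>n=1$. This can be seen directly on the natural module of $\mathfrak{gl}(2|1)$. It is endotrivial, because $\mathfrak{gl}(2|1)=k\oplus\mathfrak{sl}(2|1)$ and the second summand is typical. Its restriction to $\mathfrak{sl}(1|1)$ is stably trivial, so it is not a syzygy of a one-dimensional module. Our proof does not use [T2].

We also obtain the analogue of Puig's theorem [Pu] for finite groups.

**Corollary B.** *The group $T(G)$ is finitely generated for every quasireductive supergroup $G$, connected or not.*

Cases I and II lie in the range studied in [H] and [ESS], and we give an independent proof of them. The main new assertions are Cases III and IV and the absence of any further exception among all quasireductive superalgebras.

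The proof restricts to a Sylow subgroup $O$ in the sense of [SSV]. We compute $T(O)$ in §4 and the kernel of restriction in §§5–6. The induction in §4 is modelled on Quillen–Venkov [QV], and Lemma 5.1 on Luna–Richardson [LR]. The use of $Y$ is suggested by dihedral and semidihedral $2$-groups [CT].

## 2. Preliminaries

Until §7 we work with a connected quasireductive supergroup $G$. We view it as a Harish-Chandra pair $(G_0,\mathfrak g)$ with $G_0$ connected reductive.

Let $K=(K_0,\mathfrak k)$ be any quasireductive supergroup. Its module category is Frobenius, and restriction to a quasireductive subgroup preserves projectives [Se, SS]. We write $\simeq$ for stable isomorphism. Let $\widehat H^0(K,M)$ be the quotient of $M^K$ by the maps from $k$ or $\Pi$ that factor through a projective.

**Cohomology.** Let $C(K,M)$ be the space of $K_0$-equivariant polynomial maps $\phi:\mathfrak k_1\to M$, graded by degree, with differential $(d\phi)(x)=x\phi(x)$. Its cohomology is $H^\bullet(K,M)=\operatorname{Ext}^\bullet_K(k\oplus\Pi,M)$ [BKN, §2]. It is a complex of finitely generated modules over
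$$R_K=k[\mathfrak k_1]^{K_0}=H^\bullet(K,k).$$

**Duflo–Serganova functors** (see [GHSS, SS]). An odd element $x$ is *homological* if $x^2=\frac12[x,x]$ is semisimple. Then $DS_xM$ is the cohomology of $x$ on $M^{x^2}$. The functor $DS_x$ preserves tensor products, duals and superdimension. If $x\neq0$, it kills projectives. In that case an endotrivial module $M$ has $\dim DS_xM=1$ and $\operatorname{sdim}M=\pm1$.

**Lemma 2.1.** *Let $M$ be an endotrivial $K$-module and let $0\ne x\in\mathfrak k_1$ be homological. Suppose even vectors $u\in M^K$ and $u'\in(M^*)^K$ have nonzero classes under $DS_x$. Then $M=ku\oplus(\text{projective})$.*

*Proof.* The lines $DS_xM$ and $DS_xM^*$ are dual, so $\langle u',u\rangle\ne0$ and $ku$ splits off. The stable endomorphism ring of $M$ is $k$, so the complement is projective. ∎

**Lemma 2.2.** *If $g\in K_0$ fixes a homological element $x$, then $\operatorname{Ber}(g|M)=\operatorname{Ber}(g|DS_xM)$.*

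*Proof.* On an eigenspace of $x^2$ with nonzero eigenvalue, $x$ is an odd automorphism commuting with $g$. So the Berezinian there is $1$. Inside $M^{x^2}$, the contributions of $\operatorname{im}x$ and $M^{x^2}/\ker x\cong\Pi\operatorname{im}x$ cancel. ∎

**Elementary subspaces.** For $U\subset\mathfrak g_1$, let $\langle U\rangle$ be the smallest closed subgroup whose Lie superalgebra contains $U$. Call a subspace $U$ *elementary* if $[U,U]$ is toral and commutes with $U$. Then $\langle U\rangle_0$ is a torus, and a $\langle U\rangle$-module is the direct sum of its weight spaces.

The space of weight $\lambda$ is a module over the Clifford algebra of the quadratic form $x\mapsto\lambda(x^2)$. This form is nonzero if $\lambda\neq0$. If it is nondegenerate, the weight space is projective. For $\lambda=0$ the Clifford algebra is $\Lambda(U)$.

Let $U\ne0$ be elementary and $M$ endotrivial. Only one weight space of $M$ is nonprojective. Applying $DS_x$ for general $x\in U$ shows that its weight is $0$. Talian's theorem [T1, Theorem 6.2] says that every endotrivial $\Lambda(U)$-module is stably of the form $\Pi^e\Omega^n$. Thus
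$$M|_{\langle U\rangle}\simeq\Pi^e\Omega^n .$$
If $\dim U=1$, then $\Omega\simeq\Pi$. If $\dim U\ge2$, the integer $n=n_U(M)$ is unique and additive in $M$. It does not change when $U$ is replaced by a subspace of dimension at least $2$.

## 3. The subgroup $O$

### Structure of $\mathfrak c$

We use Serganova's structure theorem [Se, Theorem 6.9]. A quasireductive superalgebra without even centre is the semidirect product of the sum of its minimal ideals with a subalgebra $\mathfrak r$ satisfying $[\mathfrak r_1,\mathfrak r_1]=0$. Each minimal ideal is simple, odd abelian, or a *Takiff algebra* $\mathfrak a\oplus\mathfrak a\xi$, where $\mathfrak a$ is a simple Lie algebra and $\xi$ is an odd variable.

Apply this to $\mathfrak c$, which is generated by $\mathfrak c_1=\mathfrak g_1$. Its odd abelian ideals are central, and $\mathfrak r$ is purely odd. Replace $\mathfrak r$ by a $\mathfrak c_0$-stable complement $\mathfrak d$, which then commutes with $\mathfrak c_0$.

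An element of $\mathfrak d$ acts on a nonabelian minimal ideal $\mathfrak i$ through an $\mathfrak i_0$-map $\mathfrak i_1\to\mathfrak i_0$. By Kac's list [K], such a map vanishes unless $\mathfrak i$ is Takiff or $\mathfrak{psq}(n)$. In those cases it is a multiple of the standard odd derivation $\partial$. Hence
$$\mathfrak c=\mathfrak v\times\big((\mathfrak i_1\times\dots\times\mathfrak i_r)\rtimes\mathfrak d\big),\qquad \mathfrak d\subset\bigoplus k\partial_j ,$$
with $\mathfrak v$ odd abelian. Since $\mathfrak c_1$ generates $\mathfrak c$, no $\mathfrak i_j$ is a Lie algebra, and $\mathfrak d$ acts nontrivially on each Takiff factor.

Define $F_j\subset V_j\subset(\mathfrak i_j)_1$ as follows. "Block diagonal" refers to blocks of size $2$, followed by one block of size $1$ if $n$ is odd.

- **Basic classical of defect $d$.** Choose linearly independent, mutually orthogonal isotropic roots $\alpha_1,\dots,\alpha_d$, with $\alpha_i=\varepsilon_i-\delta_i$ in the infinite series. Let $V_j=F_j$ be spanned by the root vectors for the $\pm\alpha_i$. For $\mathfrak{psl}(n|n)$ use the root vectors of $\mathfrak{gl}(n|n)$.
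- **$\mathfrak{psq}(n)$, $n\ge3$.** The odd part is $\mathfrak{sl}_n$. Let $V_j$ be its block diagonal part and $F_j$ its diagonal part.
- **$\mathfrak{spe}(n)$, $n\ge3$.** The odd part is $S^2k^n\oplus\Lambda^2(k^n)^*$. Let $V_j$ be its block diagonal part. Let $F_j$ be spanned by the $e_{2i-1}e_{2i}$ and the $e^*_{2i-1}\wedge e^*_{2i}$, together with $e_n^2$ if $n$ is odd.
- **Takiff.** Let $V_j=\mathfrak a\xi$ and $F_j=\mathfrak h\xi$, for a Cartan subalgebra $\mathfrak h\subset\mathfrak a$.

Put
$$V=\mathfrak v\oplus\mathfrak d\oplus\bigoplus V_j,\qquad F=\mathfrak v\oplus\mathfrak d\oplus\bigoplus F_j,$$
$$O=\langle V\rangle,\qquad Z=\langle F\rangle_0,\qquad \mathfrak l=\mathfrak g^Z.$$
In the four cases, $\dim F_j$ equals $2d$, $n-1$, $n$ and $\operatorname{rank}\mathfrak a$ respectively. Therefore:

- $\dim F=0$ exactly when $\mathfrak c^\flat=0$;
- $\dim F=1$ exactly when $\mathfrak c^\flat=k^{0|1}$;
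- $\dim F=2$ exactly when $\mathfrak c^\flat=k^{0|2}$ or we are in one of Cases I–IV.

**Lemma 3.1.**

(a) *The group $O_0$ is connected reductive. Let $\mathfrak s$ be its derived Lie algebra. Then $V=\mathfrak s\xi\oplus D$, where $\mathfrak s\xi$ is a copy of the adjoint $O_0$-module $\mathfrak s$ and $D$ is a trivial module. The space $[\mathfrak s\xi,\mathfrak s\xi]$ is central in $\operatorname{Lie}O$.*

(b) *We have $F=\mathfrak t\xi\oplus D$ for a Cartan subalgebra $\mathfrak t\subset\mathfrak s$. The space $F$ is elementary, and $Z$ is a maximal torus of $O_0$.*

(c) *We have $\mathfrak l_1=F\oplus F'$, where $[F,F']=0$ and $F'$ generates a product of algebras $\mathfrak{osp}(1|2n)$.*

*Proof.* Here $\mathfrak s$ is the sum of the Takiff algebras $\mathfrak a$ and of one $\mathfrak{sl}_2$ for each block of size $2$. Part (a) and the description of $F$ follow from the list, since the anticommutator of two traceless $2\times2$ matrices is scalar.

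The list also gives $[D,\mathfrak t\xi]=\mathfrak t$. The central component of $x^2$ is an $O_0$-invariant function of $x\in V$, and $O_0F$ is dense in $V$. So $[F,F]$ is the sum of $\mathfrak t$ and the centre of $[V,V]$. This proves (b).

In a basic factor, the odd roots orthogonal to all the $\alpha_i$ are the $\pm\alpha_i$, with one addition. For $\mathfrak{osp}(2m+1|2n)$ with $n>m\ge0$, they also include $\pm\delta_{m+1},\dots,\pm\delta_n$. These additional roots give $F'$. In the other factors the odd $Z$-fixed space is $F_j$. This proves (c) in $\mathfrak c$. No central terms appear in $\mathfrak g$, because the symplectic algebras have no invariants in $F\otimes F'$ or $S^2F'$. ∎

### Splitting

A quasireductive subgroup $K\subset G$ is *splitting* if the constants split off the $G$-module $k[G/K]$. Equivalently, restriction to $K$ is injective on all Ext groups. The property is transitive, passes to products and quotients, and holds whenever $\mathfrak k_1=\mathfrak g_1$ [SS, §2].

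We use the following theorem of Serganova–Sherman [SS] and Serganova–Vaintrob [SV]; see also [SSV].

> The defect subgroup of a basic classical supergroup, generated by the root vectors for $\pm\alpha_1,\dots,\pm\alpha_d$, is splitting. The block diagonal subgroups $Q(2)^m\,(\times Q(1))\subset Q(n)$ and $P(2)^m\,(\times P(1))\subset P(n)$ are splitting, where $m=\lfloor n/2\rfloor$.

These results are stated over $\mathbb C$. They hold over $k$, because splitting means that $1$ is nonzero in the coinvariants of $k[G/K]$, and field extension does not affect this.

**Lemma 3.2.** *The subgroup $O$ is splitting in $G$. Hence restriction to $O$ is faithful on stable categories and detects projectivity.*

*Proof.* For each simple $\mathfrak i_j$, let $I_j$ be its adjoint supergroup, enlarged to $PQ(n)$ in the queer case. Let $O_j\subset I_j$ be the splitting subgroup supplied by the quoted theorem.

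The group $\langle\mathfrak g_1\rangle$ acts transitively on $\prod I_j/O_j$, with a quasireductive stabilizer $O'$ whose odd part is $V$. So each inclusion in $O\subset O'\subset\langle\mathfrak g_1\rangle\subset G$ is splitting. Finally, every stable Hom group is an $\operatorname{Ext}^1$ group. ∎

If $F=0$, then $O$ is trivial, every module is projective, and $T(G)=0$. **From now on we assume $F\ne0$.**

## 4. Endotrivial modules for $O$

**Lemma 4.1.** *Let $M$ be a $K$-module. Let $x\in\mathfrak k_1$ be homological, with closed $K_0$-orbit and reductive stabilizer $K_x$. Let $\mathfrak m\subset R_K$ be the maximal ideal of $x$.*

(a) *If $DS_xM=0$, then $H^\bullet(K,M)_{\mathfrak m}=0$.*

(b) *If $DS_xM$ is purely even, then evaluation at $x$ maps $H^\bullet(K,M)$ onto $(DS_xM)^{K_x}$.*

*Proof.* Let $J\subset k[\mathfrak k_1]$ be the ideal of the orbit, and let $\nu=\mathfrak k_1/[\mathfrak k_0,x]$ be its normal space. Filter $C=C(K,M)$ by the subcomplexes $C_n=(J^n\otimes M)^{K_0}$. Then
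$$C_n/C_{n+1}=(S^n\nu^*\otimes M)^{K_x},$$
with differential $1\otimes x$. The element $x^2\in\operatorname{Lie}K_x$ kills $\nu$, because $[x^2,y]=[x,[x,y]]$. We may therefore replace $M$ by $M^{x^2}$ in this formula. Since $K_x$ is reductive,
$$H(C_n/C_{n+1})=(S^n\nu^*\otimes DS_xM)^{K_x}.\tag{1}$$

The filtration defines the $\mathfrak m$-adic topology. Indeed $\mathfrak m^nC\subset C_n$. Conversely, by Hilbert's finiteness theorem, $\bigoplus C_n$ is a finitely generated module over the finitely generated algebra $\bigoplus(J^n)^{K_0}$. The algebra generators of positive degree lie in $\mathfrak m$. So for each $j$ we have $C_n\subset\mathfrak m^jC$ for $n\gg0$.

Consequently $\widehat C=\varprojlim C/C_n$ has cohomology $H(C)\otimes_{R_K}\widehat{(R_K)}_{\mathfrak m}$.

In case (a), formula (1) and successive approximation show that $\widehat C$ is acyclic. This proves (a).

In case (b), the obstructions to lifting an even-valued cocycle from $C/C_1$ to $\widehat C$ lie in the odd parts of the groups (1), which vanish. So $H(\widehat C)$ maps onto $(DS_xM)^{K_x}$. The target is killed by $\mathfrak m$, so $H(C)$ also maps onto it. ∎

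Put
$$E=\mathfrak s\xi\oplus\{y\in D:[y,\mathfrak s\xi]=0\}.$$
This space is $O_0$-stable. It is elementary because $[E,E]$ is central in $\operatorname{Lie}O$.

**Proposition 4.2.** *Let $M$ be an $O$-module. If its restrictions to $\langle E\rangle$ and $\langle F\rangle$ are both* (a) *projective, both* (b) *endotrivial, or both* (c) *stably isomorphic to $k$, then $M$ has the same property.*

A general projectivity criterion of type (a), due to Pevtsova, Serganova and Sherman, is announced in [SSV].

*Proof.* If $\mathfrak s=0$, then $E=F=V$ and there is nothing to prove. So assume $\mathfrak s\neq0$, and fix $0\ne x_0\in\mathfrak t\xi\subset E\cap F$.

Every subspace $E\subset U\subset V$ defines a subgroup $O_U$ with even part $O_0$ and odd part $U$. Write $R_U=R_{O_U}$. By Chevalley's restriction theorem,
$$R_U\cong k[F\cap U]^{N_{O_0}(Z)}.\tag{2}$$
Every maximal ideal of $R_U$ comes from a point of $F\cap U$. The orbit of such a point is closed, and its stabilizer is a connected reductive group with maximal torus $Z$.

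We induct on $\dim U$. For $U\ne E$, choose a nonzero linear form $\zeta$ on $U/E$. It belongs to $R_U$. Let $U'\subset U$ be its kernel. There is an exact sequence of complexes
$$0\to C(O_U,M)\xrightarrow{\ \zeta\ }C(O_U,M)\to C(O_{U'},M)\to0.\tag{3}$$

(a) We claim that $H^{>0}(O_U,M)=0$. For $U=E$ this follows from $H^\bullet(O_E,M)=H^\bullet(\langle E\rangle,M)^{O_0}$.

In the inductive step, (3) shows that $\zeta$ acts injectively on $H^{>0}(O_U,M)$. By Lemma 4.1(a) this module is supported at the origin, so $\zeta$ also acts nilpotently. The claim follows. Applying it to $M\otimes M'$ for every module $M'$ shows that $M$ is projective.

(b) Since $\operatorname{sdim}M\neq0$, we have $M\otimes M^*=k\oplus Q$. By Krull–Schmidt, $Q$ is projective over both subgroups. Now apply (a).

(c) By (b), $M$ is endotrivial. Using complete reducibility, choose

- an $O_0$-eigenvector $u_E\in M^{\langle E\rangle}$ spanning $\widehat H^0(\langle E\rangle,M)$, and
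- an $N_{O_0}(Z)$-eigenvector $u^*\in(M^*)^{\langle F\rangle}$ spanning $\widehat H^0(\langle F\rangle,M^*)$,

both even. They have nonzero classes under $DS_{x_0}$, so $\langle u^*,u_E\rangle\ne0$. The torus $Z$ fixes $u^*$, and hence fixes $u_E$. So $O_0$ fixes $u_E$, and then $N_{O_0}(Z)$ fixes $u^*$.

We prove that there is an even vector $u_U\in M^{O_U}$ with $\langle u^*,u_U\rangle\ne0$, and simultaneously the corresponding statement for $M^*$. By Lemma 2.1 these two statements give
$$M|_{O_U}=ku_U\oplus(\text{projective}).$$
The case $U=E$ has just been done.

For $a\in H^\bullet(O_U,M)$, put $p_a(x)=\langle u^*,a(x)\rangle$ for $x\in F\cap U$. This does not depend on the representing cocycle, because $F$ kills $u^*$. By (2), the polynomials $p_a$ form a homogeneous ideal of $R_U$.

For $0\ne x\in F\cap U$, the torus $Z$ acts trivially on the even line $DS_xM$. Hence so does the whole stabilizer of $x$. Lemma 4.1(b) gives a class $a$ with $p_a(x)\neq0$. By the Nullstellensatz, $p_a=\zeta^n$ for some $n$ and some $a\in H^n(O_U,M)$. Take $n$ minimal.

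Suppose $n>0$. By induction, $a|_{O_{U'}}=f\,u_{U'}$ for some $f\in R_{U'}$. Since $p_a$ vanishes on $F\cap U'$, (2) gives $f=0$. By (3), $a=\zeta a'$ for some $a'$, and then $p_{a'}=\zeta^{n-1}$. This contradicts minimality.

So $n=0$, and the even part of $a$ is the required vector $u_U$. ∎

**Proposition 4.3.** *If $\dim F=1$, then $T(O)=\langle\Pi\rangle$. In Cases III and IV, the $G$-module $W$ of Theorem A is endotrivial and*
$$T(O)=\langle\Pi\rangle\times\langle\Omega\rangle\times\langle W\rangle\cong\mathbb Z/2\times\mathbb Z^2.$$
*In all other cases $T(O)=\langle\Pi\rangle\times\langle\Omega\rangle\cong\mathbb Z/2\times\mathbb Z$.*

*Proof.* If $\mathfrak s=0$, then $O=\langle F\rangle$ and the result is in §2. If $\dim(E\cap F)\ge2$, then $n_E=n_F$ and the result follows from Proposition 4.2(c).

Otherwise $\mathfrak s=\mathfrak{sl}_2$ and $E=\mathfrak s\xi$. Then $D$ embeds in the one-dimensional space $\operatorname{Hom}_{\mathfrak s}(\mathfrak s\xi,\mathfrak s)$. So $D=ky$ and $F=kh\xi\oplus ky$, where $h$ spans $\mathfrak t$. These are exactly Cases III and IV. By Proposition 4.2(c), the map $(n_E,n_F):T(O)\to\mathbb Z^2$ has kernel $\langle\Pi\rangle$. It sends $\Omega$ to $(1,1)$.

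*We have $n_E\equiv n_F \pmod 2$.* It suffices to treat a module $M$ with $n_E=0$ and $n=n_F>0$. The space $H^n(\langle F\rangle,M)$ is a line, spanned by the class of a cocycle $\phi$. This class is a stable isomorphism, so it remains nonzero in $H^n(\langle kx\rangle,M)=DS_xM$ for every $0\ne x\in F$.

Let $w\in[O_0,O_0]$ represent the Weyl reflection. It acts on $[\phi]$ by some scalar $c$. The semisimple group $[O_0,O_0]$ acts trivially on the lines $DS_yM$ and $\widehat H^0(\langle E\rangle,M)$. The second line maps isomorphically and $w$-equivariantly to $DS_{h\xi}M$. Evaluating at $y$ gives $c=1$. Evaluating at $h\xi$ gives $c=(-1)^n$. Hence $n$ is even.

It remains to compute the restrictions of $W$.

*Case III.* Here $W=\mathfrak s\oplus\mathfrak s\xi\oplus k\partial$ is a subquotient of the adjoint $G$-module. Over $\Lambda(E)$ it is generated by $\partial$ and has dimension $7$. So it is $\Lambda(E)/\Lambda^3E$ up to parity, and $n_E=-1$.

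The nonzero $Z$-weights give the nondegenerate forms $\pm2ab$ on $F=\{a\,h\xi+b\,\partial\}$, so their weight spaces are projective. The zero weight space has top spanned by $h\xi,\partial$ and socle $kh$. It is $\operatorname{rad}\Lambda(F)$ up to parity. Thus $(n_E,n_F)=(-1,1)$.

*Case IV.* Even derivations of $\mathfrak{psq}(3)$ are inner, so $G$ maps to $PSQ(3)$ and acts on $W=\mathfrak{sq}(3)$. This module has even part $\mathfrak{gl}_3$ and odd part $\mathfrak{sl}_3$.

Over $\langle F\rangle$, the nonzero weights give the nondegenerate forms $x_i^2-x_j^2$. The zero weight space is $F\oplus k^3$, on which $x\in F$ acts by the map $F\to k^3$, $x'\mapsto2xx'$. This map is injective for each $x\neq0$, because a nonzero traceless diagonal $3\times3$ matrix has at most one zero diagonal entry. By Kronecker's classification there is only one such pencil, and it gives $\Omega^{-2}$.

Over $\langle E\rangle$, the nonzero weights give the nondegenerate forms $\pm\det$. The zero weight space is the block diagonal part, of dimension $5|4$. For the odd vector $y=\operatorname{diag}(1,1,-2)$ and $a,b,c\in E$,
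$$a\cdot b\cdot c\cdot y=2\operatorname{tr}(a[b,c])\operatorname{diag}(1,1,0).$$
So $y$ generates a free $\Lambda(E)$-module, of dimension $4|4$, with complement $k$. Thus $(n_E,n_F)=(0,-2)$.

In both cases $W$ is endotrivial over $O$ by Proposition 4.2(b). The same argument with Lemma 3.2 shows that it is endotrivial over $G$. Finally, $(1,1)$ and the image of $W$ form a basis of $\{(a,b)\in\mathbb Z^2:a\equiv b \bmod 2\}$. ∎

## 5. Lifting invariants to $G$

Let $N=N_{G_0}(Z)$. By Lemma 3.1(c), $F$ is the centralizer of $[\mathfrak l_1,\mathfrak l_1]$ in $\mathfrak l_1$. So $F$, $Z$ and $\mathfrak l$ determine one another, and $N$ is the stabilizer of each.

The subgroup $L=(N,\mathfrak l)$ contains $\langle F\rangle$ as a normal subgroup. The Lie superalgebra of $L/\langle F\rangle$ is a product of a reductive Lie algebra and algebras $\mathfrak{osp}(1|2n)$. Hence all $L/\langle F\rangle$-modules are semisimple [DH].

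**Lemma 5.1.** *There is a homogeneous $\Delta\in R_G$ with $\Delta|_F\ne0$ such that the action map*
$$G_0\times^N\{y\in\mathfrak l_1:\Delta(y)\ne0\}\longrightarrow\{y\in\mathfrak g_1:\Delta(y)\neq0\}$$
*is an isomorphism.*

*Proof.* For $y\in\mathfrak g_1$, let $\mathfrak g(y)$ be the generalized null space of $\operatorname{ad}y^2$. It is a subalgebra containing $y$. Let $U(y)\subset\mathfrak g(y)_1$ be the open set of elements acting invertibly on $\mathfrak g/\mathfrak g(y)$; it contains $y$. For $y'\in U(y)$ we have
$$\mathfrak g(y')\subset\mathfrak g(y),\qquad[\mathfrak g_0,y']+\mathfrak g(y)_1=\mathfrak g_1 .$$
The second relation shows that $G_0U(y)$ is open in $\mathfrak g_1$.

Fix a general $x\in F$, so that $\mathfrak g(x)=\mathfrak l$. Every $y\in\mathfrak l_1$ satisfies $\mathfrak g(y)\supset\mathfrak l$, because squares of odd elements of $\mathfrak{osp}(1|2n)$ are nilpotent. Thus $\mathfrak g(y)$ is conjugate to $\mathfrak l$ on the dense open set $G_0U(x)$. It follows that $\dim\mathfrak g(y)\ge\dim\mathfrak l$ for all $y$.

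Let $\Delta(y)$ be the coefficient of $t^{\dim\mathfrak l}$ in $\det(t-\operatorname{ad}y^2)$. It is nonzero exactly when $\dim\mathfrak g(y)=\dim\mathfrak l$.

If $\Delta(y)\neq0$, then $\mathfrak g(y')=\mathfrak g(y)$ for all $y'\in U(y)$. Since $G_0U(y)$ meets $G_0U(x)$, the algebra $\mathfrak g(y)$ is conjugate to $\mathfrak l$. So the action map is surjective. If $y,gy\in\mathfrak l_1$ and $\Delta(y)\neq0$, then $g\mathfrak l=\mathfrak l$, so the map is injective. A bijective morphism of smooth irreducible varieties in characteristic $0$ is an isomorphism. ∎

For a $G$-module $M$, put
$$\Theta(M)=\widehat H^0(\langle F\rangle,M)=M^{\langle F\rangle}\big/\Lambda^{\rm top}(F)M^Z .$$
This is an $L/\langle F\rangle$-module.

Call $M$ *locally trivial* if $M|_O=M_t\oplus(\text{projective})$ with $O$ acting trivially on $M_t$. In that case $M_t\cong\Theta(M)$. Locally trivial modules are closed under tensor products, duals and summands, and $\Theta$ commutes with these operations on them.

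**Proposition 5.2.** *If $M$ is locally trivial, then $M^G\to\Theta(M)^L$ is surjective.*

*Proof.* Let $u\in M_t$ represent an $L$-invariant class. After a parity shift we may assume that $u$ is even. By semisimplicity the class lifts to some $v\in M^L$. If $\Delta$ is constant, then $L=G$ and we are done. Assume it is not.

By Lemma 5.1, the rule $\phi(gy)=gv$, for $y\in\mathfrak l_1$, defines a regular equivariant map $\{\Delta\ne0\}\to M$. It is homogeneous of degree $0$ and satisfies $y\phi(y)=0$. For a large even $n$, the map $a=\Delta^n\phi$ is therefore a polynomial cocycle, of some even degree $i>0$.

The restriction map
$$H^i(O,M)=R_O^i\otimes M_t\longrightarrow k[F]^i\otimes M_t=H^i(\langle F\rangle,M)$$
is injective by (2). Since $a$ restricts to $\Delta^nv$ on $F$, we obtain $a|_O=\Delta^nu$ in cohomology.

In the stable category of $G$, form a triangle $Q\to\Omega^i\xrightarrow{\Delta^n}k\to\Omega^{-1}Q$. The composite $Q\to\Omega^i\xrightarrow{a}M$ vanishes over $O$. By Lemma 3.2 it vanishes over $G$. Hence $a=\Delta^nb$ for some $b\in M^G$.

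Restrict this equation to $\langle F\rangle$ and cancel the nonzero polynomial $\Delta^n|_F$. This shows that $b$ and $u$ have the same class in $\Theta(M)$. ∎

## 6. The kernel of restriction

Let $\mathcal K=\ker(T(G)\to T(O))$. It contains $X(G)$. For $M\in\mathcal K$, let $\theta_M$ be the character of $N$ on the even line $\Theta(M)$.

Let $S_j\subset G_0$ be the connected semisimple normal subgroup corresponding to the derived algebra of $(\mathfrak i_j)_0$. Put $N_j=N\cap S_j$. The group $S_j$ acts trivially on $\mathfrak v$, on $\mathfrak d$, and on $(\mathfrak i_{j'})_1$ for $j'\ne j$.

**Lemma 6.1.** *The homomorphism $M\mapsto\theta_M$ is injective on $\mathcal K$. Moreover, $M\in X(G)$ if and only if $\theta_M$ is trivial on every $N_j$.*

*Proof.* If $\theta_M=1$, apply Proposition 5.2 to $M$ and $M^*$, and then Lemma 2.1. This gives $M\simeq k$.

Characters of $G$ are trivial on each $S_j$. Conversely, suppose $\theta_M$ is trivial on every $N_j$, and put $S=S_1\cdots S_r$. Since $N$ is the stabilizer of $F$, we have $N\cap S=N_1\cdots N_r$.

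The centralizer of $S$ in $G_0$ centralizes $[\mathfrak g_1,\mathfrak g_1]$, so it lies in $N$. Thus $G_0=SN$, and $\theta_M$ extends to a character $\chi$ of $G_0$.

The invariant function $y\mapsto d\chi(y^2)$ vanishes on $\mathfrak l_1$, because $\chi|_Z=1$ and $[F',F']$ is semisimple. By Lemma 5.1 it vanishes on $\mathfrak g_1$. So $\chi\in X(G)$, and injectivity gives $M\simeq\chi$. ∎

**Lemma 6.2.** *Let $M\in\mathcal K$ and $g\in N_j$. Suppose that $g$ fixes a nonzero $x\in F$, or that $g$ normalizes $O$ and fixes a nonzero homological $x\in V$. Then $\theta_M(g)=1$.*

*Proof.* In the first case, $\Theta(M)\to DS_xM$ is a $g$-equivariant isomorphism. In the second case, so are both maps in $\Theta(M)\leftarrow\widehat H^0(O,M)\to DS_xM$. Lemma 2.2 gives $\theta_M(g)=\operatorname{Ber}(g|M)$. This equals $1$ because $S_j$ is connected semisimple. ∎

**Proposition 6.3.** *Outside Cases I and II, $\mathcal K=X(G)$.*

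*Proof.* Let $M\in\mathcal K$ and $\theta=\theta_M$. We show that $\theta|_{N_j}=1$ for each $j$. If $F\ne F_j$, then $N_j$ fixes a nonzero vector of $F$, and Lemma 6.2 applies.

If $F=F_j$, then $\mathfrak c^\flat=\mathfrak i_j$ is simple. Let $A\subset N_j$ be the standard maximal torus of $S_j$, and let $\mathcal W_F$ be the stabilizer of $F$ in the Weyl group. By conjugacy of maximal tori, it suffices to show that $\theta$ is trivial on $A$ and on lifts of generators of $\mathcal W_F$. We apply Lemma 6.2 in each of the four possible cases.

*1. $\mathfrak{sl}(m|n)$ with $m\ne n$, or $\mathfrak{osp}(m|2n)$, of defect $d\ge2$.* The map $(\alpha_1,\dots,\alpha_d):A\to(k^\times)^d$ is onto. Hence $A=\ker\alpha_1\cdot\ker\alpha_2$, and $\theta|_A=1$.

The group $\mathcal W_F$ acts on $\{\pm\alpha_i\}$ through the symmetric group or a Weyl group of type $D_d$ or $B_d$. So it is generated by elements that either fix some $\alpha_i$, or interchange $\alpha_i$ with $\pm\alpha_{i'}$ for some $i'\ne i$. A lift of such an element can be adjusted by $A$ so that it fixes a root vector, or a sum of two root vectors, in $F$.

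*2. $\mathfrak{psl}(n|n)$, $n\ge2$.* Here $\mathcal W_F$ is the diagonal symmetric group. It fixes $\theta|_A$ and fixes no nontrivial character of $A$, so $\theta|_A=1$. Each of its elements has a lift $(g,g)$ with $g\in SL_n$. This lift fixes the identity matrix in an off-diagonal block, which lies in $F$.

*3. $\mathfrak{psq}(n)$, $n\ge3$.* The torus $A$ acts trivially on $F$. Each reflection has a nonzero fixed vector, since $\dim F\geq2$.

*4. $\mathfrak{spe}(n)$, $n\ge3$.* The group $N_j$ consists of the monomial matrices of determinant $1$ that permute the blocks. It therefore normalizes $O$. The vectors $e_i^2$ and $\sum_ie_i^2$ lie in $V$, and they are homological because their squares are central. Since $n\ge3$, the torus $A$ is generated by elements fixing some $e_i^2$. Each element of $\mathcal W_F$ lifts to a signed permutation matrix, which fixes $\sum_ie_i^2$. ∎

**Proposition 6.4.** *In Cases I and II, $\mathcal K=X(G)\times\langle W\rangle$, where $W$ is as in Theorem A, up to a parity shift in Case I. The order of $W$ is infinite in Case I and is $2$ in Case II.*

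*Proof.* Say $\mathfrak c^\flat=\mathfrak i_1$. Then $F=\mathfrak g_\alpha\oplus\mathfrak g_{-\alpha}$ and $O=\langle F\rangle$. By Lemma 6.2, every $\theta_M$ is trivial on $N_j$ for $j>1$. By the same lemma, its restriction to $N_1$ factors through the image $\overline N_1\subset GL(F)$.

The group $\overline N_1$ preserves the invariant symplectic form and contains $\{\operatorname{diag}(t,t^{-1})\}$. It permutes the two root lines, since $2\alpha$ is not a root. There are two possibilities.

- In Case I the two lines lie in different $G_0$-summands of $\mathfrak g_1$, so $\overline N_1=k^\times$. Let $\kappa$ be the character of $N$ on $\mathfrak g_\alpha$.
- In Case II the Weyl group sends $\alpha$ to $-\alpha$. So $\overline N_1$ is the normalizer of the diagonal torus in $SL(F)$, and its character group is $\mathbb Z/2$. Let $\kappa$ be the sign of the permutation action of $N$ on the two lines.

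In both cases $\kappa$ restricts to a generator of the character group of $\overline N_1$, and $\kappa^2=1$ in Case II. By Lemma 6.1, it remains to find $W\in\mathcal K$ with $\theta_W=\kappa$.

*Step 1: the socle $\omega$ of $P$ is one-dimensional.* For any projective $Q$, both $\dim\operatorname{Hom}(Q,k)$ and $\dim\operatorname{Hom}(\omega,Q)$ count the summands of $Q$ isomorphic to $P$. Take $Q$ to be induced from a simple $G_0$-supermodule $B$. Then $Q$ is also coinduced from $B\otimes\Lambda^{\rm top}\mathfrak g_1$ [Se]. Frobenius reciprocity gives $\omega|_{G_0}\cong\Lambda^{\rm top}\mathfrak g_1$.

*Step 2: $Y$ is locally trivial, and $\Theta(Y)\cong F$ as an $N$-module.* Let $\epsilon:P\to k$ be the projective cover. The induced map $P/\omega\to k$ is stably nonzero. Otherwise it would lift to a map $P/\omega\to P$, which would have to be surjective. By Lemma 3.2 it is also stably nonzero over $O$.

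The $\Lambda(F)$-module $P^Z$ is free, and $\omega\subset P^{\langle F\rangle}=\Lambda^2(F)P^Z$. By complete reducibility there is a homogeneous $N$-eigenvector $p\in P^Z$ with $\Lambda^2(F)p=\omega$. Then $\Lambda(F)p$ is free, so $P/\Lambda(F)p$ is projective over $O$.

If $\epsilon(p)=0$, the map $P/\omega\to k$ would factor through this projective module. Hence $\epsilon(p)\neq0$, and $p$ is even and $N$-fixed. We get an $N$-equivariant exact sequence of $O$-modules
$$0\to\Lambda^{\ge1}(F)p/\omega\to Y\to P/\Lambda(F)p\to0 .$$
Its first term is $F$ with trivial $O$-action, and its last term is projective. This proves Step 2.

*Step 3: construction of $W$.* Put $Y'=\Pi Y$ in Case I and $Y'=Y\otimes Y^*$ in Case II. In Case I, $\Theta(Y')$ is the sum of $\kappa$ and a second line, whose character on $N_1$ is $\kappa^{-1}$. In Case II, $\Theta(Y')=\operatorname{End}F$ is the sum of the trivial character, $\kappa$, and an irreducible module of dimension $2$.

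Proposition 5.2, applied to $\operatorname{End}_kY'$, shows that the algebra map
$$\operatorname{End}_GY'\to\operatorname{End}_N\Theta(Y')$$
is onto. Idempotents lift along surjections of finite-dimensional algebras, so these decompositions lift to $Y'$.

In particular $Y'$ has a summand $W$ with $\Theta(W)=\kappa$. Then $W|_O\simeq k$, so $W$ is endotrivial by Lemma 3.2, and $\theta_W=\kappa$. In Case I the other nonprojective summand serves equally well as a generator. ∎

## 7. Proofs of the main results

**Theorem A for connected supergroups.** The case $F=0$ was treated after Lemma 3.2. Otherwise, Proposition 4.3 gives generators of $T(O)$ that are restrictions of endotrivial $G$-modules. Their only relation, $\Pi^2=1$, also holds in $T(G)$. So $T(G)\to T(O)$ is split surjective. Its kernel is given by Propositions 6.3 and 6.4. ∎

**Theorem A for Lie superalgebras.** Let $\mathfrak z$ be the centre of $\mathfrak g_0$. Let $\Gamma\subset\mathfrak z^*$ run over the finitely generated subgroups that span $\mathfrak z^*$ and contain the weights of $\mathfrak g_1$.

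Take the product of the simply connected group of $[\mathfrak g_0,\mathfrak g_0]$ with the torus whose character group is $\Gamma$. The Lie algebra $\operatorname{Hom}(\Gamma,k)$ of this torus contains $\mathfrak z$. Together with $\mathfrak g_1$, this product defines a connected quasireductive supergroup $G_\Gamma$ with the same core as $\mathfrak g$.

The $G_\Gamma$-modules are exactly the $\mathfrak g$-modules whose $\mathfrak z$-weights lie in $\Gamma$. They form a tensor subcategory that is a sum of blocks. Every module lies in one of these subcategories, so
$$T(\mathfrak g)=\varinjlim T(G_\Gamma),\qquad X(\mathfrak g)=\varinjlim X(G_\Gamma).$$
The modules $\Pi$, $\Omega$ and $W$ do not depend on $\Gamma$, and the theorem follows. ∎

**Corollary B.** Let $G^\circ$ be the identity component of $G$. If every $G^\circ$-module is projective, the same holds for $G$, and $T(G)=0$.

Otherwise, let $M$ lie in the kernel of $T(G)\to T(G^\circ)$. Twist $M$ by a character of the finite group $G/G^\circ$ so that this group acts trivially on the line $\widehat H^0(G^\circ,M)$. Averaging then gives $G$-invariant vectors in $M$ and $M^*$ with nonzero pairing, so $M\simeq k$.

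Thus the kernel is finite. The group $T(G^\circ)$ is finitely generated by Theorem A, and hence so is $T(G)$. ∎
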